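\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\om}{\omega}
\newcommand{\s}{\sigma}
\newcommand{\vt}{\vartheta}
\newcommand{\bP}{\mathbb P}
\newcommand{\bS}{\mathbb S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator*{\Res}{Res}

\title{\bf Intersecting membrane instantons\\ in seven-dimensional super Yang-Mills}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the membrane instantons of $SU(N)$ super Yang-Mills on a squashed
seven-sphere. Minahan, Naseer and Thull computed the contributions of six fixed
three-spheres and found that their singularities in the round limit cancel at
one instanton. We show that this cancellation fails at two instantons. We
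complete their formula by including membranes that intersect or carry point-like
instanton charge, and prove that the result has a finite round limit in every
topological sector. On the round sphere we sum over the point-like charge and
obtain a convergent contour integral, which remains finite when the regulator is
removed. This holds for any $N$ and any number of membranes.

At negative coupling the bare tension cancels at every order for all even $N$.
The $d$-membrane term becomes $e^{-md}$ times a polynomial, where $m$ is the
effective action of one membrane. For $SU(2)$ we compute the first polynomial. It
contains a term proportional to $1/g_{\rm YM}^2$, so that instantons enter at
the same order in the coupling as the classical action.
\end{abstract}

\tableofcontents

\section{Introduction and summary}

Supersymmetric gauge theories on spheres allow quantitative tests of holography
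without conformal symmetry. The example of highest dimension is maximally
supersymmetric Yang-Mills on $\bS^7$, whose perturbative partition function was
obtained by localization in \cite{MZ,PRZ}. Its free energy matches that of
spherical D6-branes when the renormalized $g_{\rm YM}^2$ is small and negative
\cite{Bobev}. The usual instanton factor is then exponentially large, so the
instantons have to be understood before the perturbative answer can be trusted.

Minahan, Naseer and Thull (MNT) took up this problem in \cite{MNT}. On the
squashed sphere the instantons are membranes that localize on six three-spheres.
MNT proposed that each three-sphere contributes a sum over Young diagrams
weighted by double sine functions. For $SU(2)$ they showed that the exponentially
large factor cancels term by term. Each of the six sums diverges as the squashing
is removed. MNT checked that the divergences cancel at one instanton, and
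expected the complete partition function to be finite.

In this paper we first show that the six sums cannot be the complete answer. At
two instantons they have a pole on a hyperplane through the round point, and they
diverge like the inverse eighth power of the squashing. Two effects are missing.
The three-spheres meet along circles, and membranes that intersect there
interact. A membrane can also bind point-like instantons, which are vortices of
its world-volume theory. We include both effects by describing the configurations
as stable pairs on $\bP^3$, labeled by a membrane number $d$ and a point-like
charge $n$. The weights of MNT are reproduced exactly for their configurations.

For the completed partition function we prove that every sector $(d,n)$ is
holomorphic at the round point. The sum over $n$ is infinite, and we regulate it
with a factor $e^{-\vt n}$. The theory of MNT has $\vt=0$, which is just where
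generating series of stable pairs tend to have poles. We show that on the round
sphere the sum is a contour integral that converges for $|{\rm Im}\,\vt|<4\pi N$.
The poles at $\vt=0$ therefore cancel, for all $d$ and $N$.

We then go to negative coupling, where the eigenvalues of the adjoint scalar form
two groups a large distance $\s$ apart. For all even $N$ the $d$-membrane term
becomes $e^{-md}$ times a polynomial in $m$ and $\s$. Here $m$ is the effective
action of one membrane, from which the large negative piece has canceled. For
$SU(2)$ the first term is
\begin{equation}\label{intro}
Z_1\approx e^{-m}\left[36-\frac{13m^2+15m+15}{2\pi^2}-\frac{10}{\pi}\,m\,\s\right].
\end{equation}
This replaces the quartic polynomial found in \cite{MNT}. Since
$\s\sim-1/g_{\rm YM}^2$, it also shows that the instanton contribution depends on
the coupling.

Several ingredients come from earlier work. The description of instantons on a
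complex threefold by sheaves, and their counting by vertices and edges, go back
to \cite{INOV,MNOP}. Stable pairs were introduced in \cite{PT1,PT2}. The theory
on a threefold times a circle, its relation to M2-branes and its factorization at
large Coulomb parameters were studied in \cite{NO}. Gluing such local pieces over
closed Reeb orbits follows the five-dimensional example \cite{LV}. Writing a
one-loop determinant as a characteristic class, and a vortex sum as a contour
integral, are familiar in lower dimensions \cite{HR,Pasq}. Our contour integral
relies on the wall-crossing formula of Karpov and Moreira \cite{KM}, which builds
on \cite{Toda,Joyce}; see also \cite{AJ}. On the gravity side, single M2-brane
instantons in $\bS^7$ and its quotients were computed in \cite{BGT,GvM,BGGPS}.
The most complete of these treatments, \cite{BGGPS}, sums over fixed points on
the space of linear membranes and leaves open the families with several
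components. We use its result as a check.

As in \cite{MNT}, the set of configurations and their weight are a proposal, which
we do not derive from the path integral. The results above are derived from that
definition. We always keep the eigenvalues distinct, and we take the round limit
at fixed $(d,n)$ before summing over $n$.

Section 2 fixes the notation and rewrites the formula of MNT. Section 3 exhibits
the two-instanton pole and the configuration that cancels it. In section 4 we
define the completed partition function, take its round limit and sum over the
point-like charge. Section 5 treats negative coupling, and section 6 lists some
open questions. The contour integral is proved in appendix A, and the
one-instanton terms are evaluated in appendix B.

\section{Preliminaries}

In this section we collect the properties of multiple sines that we need. We then
put the weights of \cite{MNT} in a form that does not single out a three-sphere.

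The sphere has radius $\mathcal R$ and squashing parameters $\om_i=1+a_i$, with
$\sum_{i=1}^4a_i=0$. The eigenvalues $\s_A$, $A=1,\dots,N$, are real and
distinct, and $\s_{AB}=\s_A-\s_B$. We set
\begin{equation}
\mu=\frac{8\pi^4\mathcal R^3}{g_{\rm YM}^2}\,,\qquad
\varrho=\frac1{\om_1\om_2\om_3\om_4}\,.
\end{equation}

\subsection{Multiple sines}

The multiple sine $S_r(z|\om_1,\dots,\om_r)$ is symmetric in the $\om_i$ and
invariant under a common rescaling of all its arguments. It is meromorphic in $z$
and the $\om_i$ near the round point. Starting from
$S_1(z|\om)=2\sin(\pi z/\om)$, it satisfies \cite{KK,Nar}
\begin{equation}\label{rec}
\frac{S_r(z)}{S_r(z+\om_r)}=S_{r-1}(z|\om_1,\dots,\om_{r-1})\,,\qquad
S_r(\om_1+\dots+\om_r-z)=S_r(z)^{(-1)^{r-1}}\,.
\end{equation}
It has zeros at $z=-\sum n_i\om_i$ with $n_i\ge0$. At $z=\sum n_i\om_i$ with
$n_i\geq1$ it has zeros for odd $r$ and poles for even $r$. There are no other
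zeros or poles. When all $\om_i=1$,
\begin{equation}\label{logder}
\partial_z\log S_r(z)=(-1)^{r-1}\binom{z-1}{r-1}\pi\cot\pi z\,.
\end{equation}
For ${\rm Im}\,z\to\pm\infty$ at bounded ${\rm Re}\,z$ we have
\begin{equation}\label{asym}
S_4(z)\approx e^{\pm\pi iB_{44}(z)/24}\,,\qquad
B_{44}(z)-B_{44}(-z)=-8\varrho\Big(2z^3+z\sum_{i<j}\om_i\om_j\Big)\,,
\end{equation}
where $B_{44}$ is a Bernoulli polynomial. The corrections are exponentially
small, uniformly near the round point.

For a finite formal sum $W=\sum_uc_ue^u$ with integer $c_u$ we define
\begin{equation}
S_r[W]=\prod_uS_r(u)^{c_u}\,,\qquad \bar W=\sum_uc_ue^{-u}\,,\qquad
\ch_kW=\sum_uc_u\frac{u^k}{k!}\,,\qquad \rk W=\ch_0W\,.
\end{equation}
If some $u$ is a zero or a pole, we shift every $u$ by $z$ and let $z\to0$. With
$t_i=e^{\om_i}$ and $\Pi=\prod_{i=1}^4(1-t_i)$, the first relation in
\eqref{rec} gives
\begin{equation}\label{rec2}
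S_r[(1-t_r)W]=S_{r-1}[W]\,,\qquad S_4[\Pi\,W]=(-1)^{\rk W}\,.
\end{equation}

\subsection{Membranes on a fixed three-sphere}

Let $\bS^3_{ij}$ be the three-sphere on which only the coordinates $z_i$ and
$z_j$ of $\mathbb C^4$ are nonzero. The contribution of $\bS^3_{12}$ found in
section 4.1 of \cite{MNT} is
\begin{equation}\label{MNTsum}
Z^{(12)}=\sum_{\vec Y}e^{-\mu|\vec Y|/\om_1\om_2}\prod_{A,B}\prod_{s\in Y_A}
\frac1{S_2(E_{AB}(s))\,S_2(-E_{AB}(s)-\om_3-\om_4)}\,.
\end{equation}
Here $\vec Y$ is an $N$-tuple of Young diagrams, the double sines have periods
$\om_1,\om_2$, and $E_{AB}(s)=i\s_{AB}+v_A(s)\om_3-(h_B(s)+1)\om_4$, with $v$ and
$h$ the leg and arm lengths. For $N=1$ the one-loop factor of a single box is
\begin{equation}
w_{12}=\frac1{S_2(-\om_3)S_2(-\om_4)}\,.
\end{equation}

A torus-invariant sheaf on $\mathbb C^4$ has a character $K/\Pi$, where $K$ is a
Laurent polynomial in the $t_i$. With $N$ colors we write
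$K=\sum_Ae^{i\s_A}K_A$, and the vacuum is $K_\emptyset=\sum_Ae^{i\s_A}$. The
Dolbeault complex that governs the fluctuations has character $K\bar K/\Pi$. In
the vacuum its determinant is the perturbative factor
$\prod_{A\ne B}S_4(i\s_{AB})$ of \cite{MZ}. Relative to the vacuum we therefore
assign to $K$ the weight
\begin{equation}\label{weight}
\mathcal W(K)=\exp\big[\varrho\,(\mu\ch_2-\vt\ch_3)(K-K_\emptyset)\big]\;
S_4\big[K\bar K-K_\emptyset\bar K_\emptyset\big]\,.
\end{equation}
Up to normalization, $\vt$ is the coefficient of the term
$\kappa\wedge F\wedge F\wedge F$, with $\kappa$ the contact form. This term is set
to zero in \cite{MNT}. We keep it as a regulator and remove it at the end.

To recover \eqref{MNTsum}, take
\begin{equation}
K=K_\emptyset-(1-t_3)(1-t_4)V\,,\qquad
V=\sum_Ae^{i\s_A}\sum_{(i,j)\in Y_A}t_3^{i-1}t_4^{j-1}\,.
\end{equation}
Then $\varrho\ch_2(K-K_\emptyset)=-|\vec Y|/\om_1\om_2$, and
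$K\bar K-K_\emptyset\bar K_\emptyset=-(1-t_3)(1-t_4)T_{\vec Y}$ with
\begin{equation}\label{TY}
T_{\vec Y}=V\bar K_\emptyset+\frac{K_\emptyset\bar V}{t_3t_4}
-(1-t_3^{-1})(1-t_4^{-1})V\bar V\,.
\end{equation}
This is the tangent character of the ADHM moduli space, whose weights are the
arguments of the double sines in \eqref{MNTsum} \cite{NY}. By \eqref{rec2} the
one-loop factor is $1/S_2[T_{\vec Y}]$. So \eqref{weight} at $\vt=0$ is the
summand of \eqref{MNTsum}, signs included.

\section{A two-instanton detour}

Before constructing the general partition function, let us see what goes wrong
when the six three-spheres are treated independently.

\subsection{An uncanceled pole}

The analog of the five-dimensional partition function is the product
$\prod_{i<j}Z^{(ij)}$. Consider its terms with two boxes in total. If the boxes
lie in different diagrams, the singular factors are two of the $w_{ij}$. Near the
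round point each of these has four simple poles, all of the form $\om_i=\om_k$.
If the boxes lie in one diagram $Y_A$ on $\bS^3_{12}$, stacked in the $z_3$
direction, the term is
\begin{equation}\label{double}
\frac{e^{-2\mu/\om_1\om_2}}{S_2(-2\om_3)S_2(-\om_3)S_2(-\om_4)S_2(\om_3-\om_4)}
\prod_{B\ne A}\ \prod_{u=0,\om_3}\frac{S_2(i\s_{AB}+u+4)}{S_2(i\s_{AB}+u)}\,.
\end{equation}
This also has eight poles through the round point. Seven are of the form
$\om_i=\om_k$. The eighth comes from $S_2(-2\om_3)$ and lies on the hyperplane
\begin{equation}\label{hyper}
2\om_3=\om_1+\om_2\,.
\end{equation}
The equation of this hyperplane determines both the three-sphere and the direction
of stacking. Hence only the $N$ terms \eqref{double} are singular at a generic
point on it.

These terms cannot cancel among themselves. They differ only in the product over
$B$, which by \eqref{rec} tends to $\prod_{B\ne A}(2\sinh\pi\s_{AB})^{-8}>0$ at
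the round point. The part of the two-instanton term that is homogeneous of degree
$-8$ in the $a_i$ therefore has a nonzero residue on \eqref{hyper}. If we scale
$a_i\to\lambda a_i$ in a generic direction, the two-instanton term diverges like
$\lambda^{-8}$.

The same is true of the $SU(2)$ formula at negative coupling in section 4.2 of
\cite{MNT}. There the product over $B$ is replaced by a common exponential times
the phase $\exp[\pm2\pi i(4\om_3+2\om_4)/\om_1\om_2]$. Both phases tend to one,
so the two residues again add.

\subsection{Intersecting membranes}

The three-spheres lie over the six coordinate lines of $\bP^3$, and
\eqref{double} describes the conic $z_4=z_3^2=0$. On the hyperplane \eqref{hyper}
it can be deformed invariantly into the conic $z_4=z_1z_2=0$. This is a pair of
membranes on $\bS^3_{13}$ and $\bS^3_{23}$ that intersect along a circle.

Let us take $N=1$. A conic $z_4=f=0$, with $f$ of weight $u$, has
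$K=1-(1-t_4)(1-e^u)$ and
\begin{equation}
K\bar K-1=-(1-t_4)(1-e^u)(t_4^{-1}+e^{-u})\,.
\end{equation}
Its one-loop factor is
\begin{equation}\label{conic}
\frac{S_3(u-\om_4)}{S_3(-\om_4)}\,\lim_{z\to0}\frac{S_3(z)}{S_3(z-u)}\,,
\end{equation}
with periods $\om_1,\om_2,\om_3$. For $u=\om_1+\om_2$ we write
$1-t_1t_2=(1-t_1)+t_1(1-t_2)$ and apply \eqref{rec}. The result is
\begin{equation}\label{node}
w_{13}\,w_{23}\;\frac{\sin(\pi\om_4/\om_3)}{\sin\big(\pi(\om_1+\om_2)/\om_3\big)}\,.
\end{equation}
The ratio of sines is the interaction of the two membranes. It is absent from the
product of the six sums, and it has a pole on \eqref{hyper}.

The two poles cancel. Let $u$ and $u'$ be $2\om_3$ and $\om_1+\om_2$ in either
order. Near \eqref{hyper} the function $S_3(z-u)$ has two nearby zeros, at $z=0$
and $z=u-u'$. Thus \eqref{conic} behaves as $C/(u'-u)$, with the same $C$ for both
conics. The classical actions depend only on $u$ and $\om_4$, so they also agree
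on the hyperplane.

Two disjoint lines have a different Euler characteristic from a conic. They are
deformations of a conic with a point attached. To treat them in the same way we
must allow point-like instantons on the membranes.

\section{Instantons on the seven-sphere}

\subsection{The instanton partition function}

A stable pair on $\bP^3$ is a sheaf $F$ of pure dimension one, together with a
section whose cokernel has dimension zero. It describes a membrane with
point-like instantons bound to it. Free point-like instantons are left out, as
they are in \cite{MNT}. Let $d$ be the degree of $F$ and $n=\chi(F)-2d$. The
moduli space $\cP_{d,n}$ is projective, is empty for $n\ll0$ at fixed $d$, and
has a virtual class of complex dimension $4d$ \cite{PT1}. If $K=\cO-F$ is the
universal class, the virtual tangent space is
\begin{equation}\label{Tvir}
T^\vir=-R\Gamma(\bP^3,K\bar K-1)\,.
\end{equation}
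The loci fixed by $T=(\mathbb C^*)^4$ carry a Young diagram on each of the six
lines and additional boxes at the four vertices \cite{PT2}. They include the
configurations of sections 2 and 3, which are isolated. Fixed loci of positive
dimension occur only when three nonempty diagrams meet at a vertex.

We now express \eqref{weight} as a characteristic class. Let $X$ be a $T$-space on
which the diagonal $\mathbb C^*$ acts trivially. A class $W\in K_T(X)$ is graded by
its weight $j$ under the diagonal, which we call the level. Its Chern roots at
level $j$ are $j+x$, where $x$ is computed with the equivariant parameters $a_i$.
The definitions of section 2.1 extend to such classes by letting $u$ run over the
Chern roots.

Classes on $X\times\bP^3$ are classes in $K_T(X)$ modulo $\Pi$, with level $j$
corresponding to $\cO(-j)$. The terms of $\Pi$ at levels 0 and 4 are invertible,
so there is a unique decomposition
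\begin{equation}
W=V_0+V_1+V_2+V_3+\Pi\,R
\end{equation}
with $V_j$ at level $j$. The bundles $\cO(-1)$, $\cO(-2)$ and $\cO(-3)$ have no
cohomology, so $V_0=R\Gamma(\bP^3,W)$. Using \eqref{rec2} we obtain
\begin{equation}\label{unit}
S_4[W]=e(V_0)\,U[W]\,,\qquad
U[W]=(-1)^{\rk R}\prod_{x\in V_0}\frac{S_4(x)}{x}\ \prod_{j=1}^3\prod_{x\in V_j}S_4(j+x)\,,
\end{equation}
where $e$ is the Euler class. The quadruple sine has a simple zero at the origin
and no zeros or poles in $0<{\rm Re}\,z<4$. Hence \emph{every factor of $U$ is
holomorphic and nonzero near $x=a_i=0$}. Clearly $U[W+W']=U[W]\,U[W']$.

For $N$ colors we take $X=\cP=\prod_A\cP_{d_A,n_A}$, with universal classes $K_A$,
and define
\begin{equation}\label{Psi}
\Psi=e^{\varrho(\mu\ch_2-\vt\ch_3)(K-K_\emptyset)}\prod_AU[K_A\bar K_A-1]
\prod_{A\ne B}S_4\big[e^{i\s_{AB}}(K_A\bar K_B-1)\big]\,.
\end{equation}
Each $K_A$ is given only modulo $\Pi$, but $\Psi$ is unambiguous. Indeed, adding
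$\Pi R$ to $K_A$ does not change $\ch_k$ for $k\le3$. It changes $K\bar K$ by
$\Pi$ times a class of even rank, which drops out by \eqref{rec2}.

The contribution of the sector $(\vec d,\vec n)$ is the sum over the fixed loci
$\mathcal F\subset\cP$,
\begin{equation}\label{Zdef}
Z_{\vec d,\vec n}=\sum_{\mathcal F}\int_{[\mathcal F]^\vir}\frac{\Psi}{e(N^\vir_{\mathcal F})}\,,
\end{equation}
where $N^\vir_{\mathcal F}$ is the virtual normal bundle. At an isolated fixed
point, \eqref{Tvir} and \eqref{unit} show that the summand is $\mathcal W(K)$.
Thus \eqref{Zdef} contains every term of the six sums \eqref{MNTsum}, as well as
the intersections \eqref{node}.

\subsection{The round limit}

We claim that \emph{$Z_{\vec d,\vec n}$ is holomorphic in the $a_i$ near the round
point}, for all $N$, $\vec d$ and $\vec n$.

The diagonal factors of $\Psi$ are holomorphic by \eqref{unit}. So are the
off-diagonal factors, because $i\s_{AB}+j$ is never a zero or pole of $S_4$. It
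follows that \eqref{Zdef} has the form $H(a)/D(a)$, where $H$ is holomorphic and
$D$ is a product of linear forms coming from the normal bundles.

Now expand $\Psi$ in homogeneous equivariant classes. By the virtual localization
theorem \cite{GP}, the sum over fixed loci of each term is its equivariant
integral over $[\cP]^\vir$. Since $\cP$ is compact, this integral is a polynomial
in the $a_i$. Every homogeneous term of $H$ is therefore divisible by $D$. Then
$H$ vanishes on each hyperplane of $D$ to the required order, and $H/D$ is
holomorphic. Its value on the round sphere is the ordinary integral
\begin{equation}\label{round}
Z_{\vec d,\vec n}\Big|_{a=0}=\int_{[\cP]^\vir}\Psi\Big|_{a=0}\,.
\end{equation}

The sector $(d,n)=(1,-1)$ is the Grassmannian of lines, and here we recover the
cancellation found by MNT. For $N=1$ the degree-zero part of $U$ is $(2\pi)^{-4}$.
The two-form part of $\ch_2K$ is dual to the lines that meet a given line. Two
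lines meet four general lines, so the leading term in $\mu$ is
$2e^{-\mu}\mu^4/(4!\,(2\pi)^4)$ at $\vt=0$. At negative coupling there are two such
terms with $\mu$ replaced by $4\pi\delta\s$, as we will see in section 5. This
gives the leading term $\frac83\delta\s^4$ of the polynomial in \cite{MNT}.

\subsection{The sum over point-like charge}

In this subsection the sphere is round, so that all $t_i$ equal a single variable
$t$. Suppose that the ranks of $W$ at the various levels have the generating
polynomial $(1-t)^2h(t)$. Then, in each cohomological degree,
\begin{equation}\label{trig}
S_4[e^zW+e^{-z}\bar W]=(2\sin\pi z)^{4h(1)}\times
\big(\text{polynomial in $z$ and $\cot\pi z$}\big)\,.
\end{equation}
To see this, first set the roots $x$ to zero. By \eqref{rec} and \eqref{rec2} the
left side becomes
\begin{equation}
S_4\big[e^z(1-t^4)(1-t)^2h\big]=S_1\big[e^z(1+t+t^2+t^3)h\big]=(2\sin\pi z)^{4h(1)}\,,
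\end{equation}
because the signs from four consecutive powers of $t$ cancel. Restoring the roots
brings in derivatives of $\log S_4$. By \eqref{logder} these are polynomials in $z$
and $\cot\pi z$.

For $W=K_A\bar K_B-1$ we have $h(1)=-d_A-d_B$. The degree-zero part of the
classical factor is $\prod_Ae^{-d_A(\mu-i\vt\s_A)-\vt n_A}$. That of
$U[K_A\bar K_A-1]$ depends on $n_A$ only through $(-1)^{n_A}$. This is because
raising $n_A$ by one subtracts $(1-t)^3$ from the rank polynomial of $K_A$, which
changes that of $K_A\bar K_A$ by $3(1-t)^4+O((1-t)^5)$.

By the Grothendieck-Riemann-Roch theorem, the rest of $\Psi$ in any given degree
is a polynomial in the descendents, with coefficients independent of $\vec n$. The
descendents are the classes $\int_{\bP^3}\gamma\ch_kF_A$ with
$\gamma\in H^*(\bP^3)$. Pandharipande and Pixton proved that for any monomial
$\alpha$ in the descendents, $\sum_nq^n\int_{[\cP_{d,n}]^\vir}\alpha$ is the
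Laurent expansion of a rational function of $q$ \cite{PP}. Hence
\begin{equation}\label{struct}
\sum_{\vec n}Z_{\vec d,\vec n}=e^{-\sum_Ad_A(\mu-i\vt\s_A)}
\prod_{A<B}(2\sinh\pi\s_{AB})^{-4(d_A+d_B)}\;G_{\vec d}\,,
\end{equation}
where $G_{\vec d}$ is a polynomial in $\mu$, $\vt$, $\s_A$ and $\coth\pi\s_{AB}$,
with coefficients rational in $q=-e^{-\vt}$.

The total $d$-membrane term is
\begin{equation}
Z_d(\mu,\vt)=\sum_{d_1+\dots+d_N=d}\ \sum_{\vec n}Z_{\vec d,\vec n}\,,
\end{equation}
and \eqref{struct} continues it to a meromorphic function of $\vt$. This is not
yet enough, since descendent series do have poles at $q=-1$ \cite{Pand}. In
appendix A we prove that the sum converges for ${\rm Re}\,\vt>0$ and is a finite
sum of integrals of the form
\begin{equation}\label{MB}
\int\prod_{i=1}^k\frac{d\phi_i}{2\pi i}\;
\frac{e^{\vt\sum_id_i\phi_i}}{\prod_{i,A}\big(2\sin\pi(\phi_i-i\s_A)\big)^{4d_i}}\;
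\mathcal Q(\phi)\,,\qquad 0\le k\le d\,,\quad d_i\geq1\,.
\end{equation}
Here $\mathcal Q$ is a polynomial in $\phi_i$, $\cot\pi(\phi_i-i\s_A)$ and
$\cot\pi(\phi_i-\phi_j)$, with coefficients entire in $\vt$. The contours are
vertical lines that stay away from the poles. The sines decay as
$e^{-4\pi Nd_i|{\rm Im}\,\phi_i|}$ along the contours. It follows that
\begin{equation}\label{strip}
Z_d(\mu,\vt)\ \text{ is holomorphic for }\ |{\rm Im}\,\vt|<4\pi N\,.
\end{equation}
In particular, \emph{the round-sphere partition function is finite at $\vt=0$ for
every $d$ and $N$}.

\subsection{One membrane}

For $d=1$ the sum over $n$ can be done in closed form. Take $N=1$ and $\s_1=0$,
and let $\varepsilon=\om_3+\om_4$. The fixed points on $\bS^3_{12}$ have
$K=1-e^\phi(1-t_3)(1-t_4)$ with $\phi=-\ell_1\om_1-\ell_2\om_2$, where
$\ell_1,\ell_2\geq0$ count the vortices on the two circles. We use \eqref{TY} with
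$V=e^\phi$, together with $S_2'(0)=2\pi/\sqrt{\om_1\om_2}$. The weights are then
the residues of
\begin{equation}\label{ADHM}
e^{-\mu/\om_1\om_2}\,w_{12}\,S_2(-\varepsilon)\int\frac{d\phi}{i\sqrt{\om_1\om_2}}\,
\frac{e^{\vt(\phi+\varepsilon/2)/\om_1\om_2}}{S_2(\phi)S_2(-\phi-\varepsilon)}
\end{equation}
at the zeros of $S_2(\phi)$. This is the ADHM integral of \cite{MNT}, where only the
pole at $\phi=0$ was kept.

We keep the whole tower by taking the line ${\rm Re}\,\phi=-\frac52$ and adding the
residues of the tower to its right. The line integral is holomorphic in the $a_i$,
and its Taylor coefficients can be evaluated by closing the contour to the left.
So the sum over $n$ commutes with the round limit. The integral is a known Fourier
transform \cite{FKV,PoT},
\begin{equation}
\int\frac{du}{i\sqrt{\om_1\om_2}}\,\frac{e^{\vt u/\om_1\om_2}}{S_2(g+u)S_2(g-u)}
=\frac1{S_2(2g)\,S_2(\bar\om-g+\zeta)\,S_2(\bar\om-g-\zeta)}\,,
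\end{equation}
where $\bar\om=\frac12(\om_1+\om_2)$, $\zeta=i\vt/2\pi$, and the contour separates
the two towers of poles. Setting $g=-\varepsilon/2$ gives
\begin{equation}\label{one}
Z_1^{U(1)}(\mu,\vt)=\lim_{a\to0}\sum_{i<j}
\frac{e^{-\mu/\om_i\om_j}\,w_{ij}}{S_2(2+\zeta|\om_i,\om_j)\,S_2(2-\zeta|\om_i,\om_j)}\,.
\end{equation}
In appendix B we find
\begin{equation}\label{ABJM}
Z_1^{U(1)}(\mu,0)=\frac{\mu^2+\mu+1}{4\pi^2}\,e^{-\mu}\,.
\end{equation}

This provides an independent check. A D6-brane on $\bS^7$ lifts to M-theory on
$\bS^7\times\mathbb C^2$, which has the topology of the dual of ABJM theory at
level one. With $\mu=4\mu_{\rm ABJM}$, \eqref{ABJM} is exactly the leading
instanton term of the ABJM grand potential \cite{HMO}. The same expression was
derived from a single M2-brane in \cite{BGGPS}. Without the vortices we would have
found a quartic polynomial, and the check would fail.

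\section{Instantons at small negative coupling}

Let $N$ be even. At small negative coupling the perturbative saddle point has two
groups of $N/2$ eigenvalues \cite{Bobev,MNT}. We write
$\s_A=\pm\s/2+\hat\s_A$, where the $\hat\s_A$ sum to zero in each group and are
held fixed. To leading order the saddle point has $\s=-\mu/2\pi N$. Hence the
combination
\begin{equation}
m=\mu+2\pi N\s
\end{equation}
has no term of order $1/g_{\rm YM}^2$. For $SU(2)$ it equals $4\pi\delta\s$ in the
notation of \cite{MNT}.

\subsection{Factorization}

Write $K-K_\emptyset=e^{i\s/2}k_++e^{-i\s/2}k_-$, where $k_\pm$ describe the
instantons in the two groups. The sheaves have codimension two, so
$\ch_0k_\pm=\ch_1k_\pm=0$. The blocks of $K\bar K-K_\emptyset\bar K_\emptyset$ that
connect the groups are $e^{i\s}W+e^{-i\s}\bar W$, where $\ch_0W=\ch_1W=0$ and
\begin{equation}
\ch_2W=\frac N2(\ch_2k_++\ch_2k_-)\,,\qquad
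\ch_3W=\frac N2(\ch_3k_+-\ch_3k_-)\,.
\end{equation}
There are no products of $k_+$ with $k_-$ here, since these start at $\ch_4$. From
\eqref{asym} we find at large $\s$
\begin{equation}
S_4[e^{i\s}W+e^{-i\s}\bar W]\approx\exp\big[4\pi\varrho\,(\s\ch_2W-i\ch_3W)\big]\,.
\end{equation}
This has the same form as the classical action. Up to exponentially small terms,
$\Psi$ is therefore the product of two such classes of rank $N/2$, with
eigenvalues $\hat\s_A$ and couplings
\begin{equation}\label{shift}
\mu_\pm=m\mp\frac{i\vt\s}2\,,\qquad \vt_\pm=\vt\pm2\pi iN\,.
\end{equation}
The bare tension $\mu$ has been replaced by $m$ in every sector, on the squashed
as well as the round sphere. For $N=2$, $\vt=0$ and the configurations in
\eqref{MNTsum}, this is the factorization found by MNT. The phases in their formula
are those of $\vt_\pm=\pm4\pi i$.

\subsection{Removing the regulator}

At $\vt=0$ the values $\vt_\pm$ lie on the boundary of the strip \eqref{strip} for
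rank $N/2$. The two factors can then have poles, so we cannot simply set $\vt=0$
in them.

We return instead to \eqref{struct} on the round sphere. By \eqref{strip},
$Z_d(\mu,0)$ is the constant term of the Laurent expansion at $\vt=0$, and we may
extract this for each $\vec d$ separately. The coefficients of $G_{\vec d}$ have
poles whose order is independent of $\s$ and $\mu$. Only finitely many terms in the
expansion of $e^{i\vt\sum_A d_A\s_A}$ contribute, so the constant term is again
polynomial in $\mu$, $\s_A$ and $\coth\pi\s_{AB}$.

For $A$ in the upper group and $B$ in the lower one, we now replace
$\coth\pi\s_{AB}$ by $1$ and $2\sinh\pi\s_{AB}$ by $e^{\pi\s_{AB}}$. The error is of
order $e^{-2\pi\s}$ times a polynomial. The factors of $\sinh$ supply
$e^{-2\pi N\s d}$, and we arrive at
\begin{equation}\label{neg}
Z_d(\mu,0)=e^{-md}\Big[p_d(m,\s)+O\big((|m|+\s)^re^{-2\pi\s}\big)\Big]\,,
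\end{equation}
where $p_d$ is a polynomial and $r$ depends only on $d$ and $N$. So \emph{the
negative tension cancels at every order, also after the sum over point-like
charge}.

In each sector these replacements give an exponential times a polynomial in $\s$,
and so does the factorized form of $\Psi$. The two differ by exponentially small
terms, so they are equal. Summing over sectors identifies the polynomial:
\begin{equation}\label{pd}
e^{-md}p_d=\Res_{\vt=0}\ \frac1\vt\sum_{d_++d_-=d}
Z^{U(N/2)}_{d_+}(\mu_+,\vt_+)\,Z^{U(N/2)}_{d_-}(\mu_-,\vt_-)\,.
\end{equation}

For $SU(2)$ and $d=1$ we insert \eqref{one}. The two terms have opposite simple
poles at $\vt=0$. The constant term, computed in appendix B, is
\begin{equation}\label{p1}
p_1=36-\frac{13m^2+15m+15}{2\pi^2}-\frac{10}\pi\,m\,\s\,.
\end{equation}

The term linear in $\s$ has a simple origin. For $SU(2)$ the integrand of
\eqref{ADHM} has one pair of double sines for each eigenvalue. At $\vt=0$ their
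product is nearly constant for $\s_2<{\rm Im}\,\phi<\s_1$. The membrane can move
freely between the two eigenvalues, and its contribution is proportional to their
separation.

Since $\s\approx-2\pi^3\mathcal R^3/g_{\rm YM}^2$, this term is of the same order
in the coupling as the classical action
$-2\pi^4\mathcal R^3\delta\s^2/g_{\rm YM}^2$. The saddle point estimate for
$\delta\s$ in section 5 of \cite{MNT} treats the instantons as independent of the
coupling. That assumption does not hold for the completed partition function.

\section{Concluding remarks}

We have replaced the six sums over Young diagrams by the partition function
\eqref{Zdef}. It has a finite round limit \eqref{round} in every sector, and its
sum over point-like charge is finite without the regulator, by \eqref{strip}. At
negative coupling it takes the form \eqref{neg} to all orders in the membrane
number.

We have not summed over $d$. This sum is needed to locate the saddle point in
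$\delta\s$, and to test the symmetry $\delta\s\to-\delta\s$ suggested in
\cite{MNT}. We have also not addressed the singularities at coincident eigenvalues,
where our description by direct sums of rank-one objects need not apply. For
$SU(2)$ at small negative coupling they are far from the saddle point.

Finally, \eqref{ABJM} suggests that $\log\sum_dZ_d^{U(1)}(\mu,0)$ is the whole
nonperturbative part of the ABJM grand potential at level one. We have checked this
only for $d=1$. If it holds in general, the higher ABJM instanton coefficients are
determined by the integrals \eqref{round} over spaces of curves in $\bP^3$.

\appendix

\section{The contour integral}

In this appendix we prove \eqref{MB}. The sphere is round throughout. We count
membranes with a formal variable $Q$ and work modulo $Q^{d+1}$.

\subsection{The wall-crossing formula}

By a cycle we mean a linear functional $\int_x$ on polynomials in the descendents
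of a universal class $K_x$ of fixed topological type, supported in finitely many
degrees. Any characteristic class built from $K_x$ can be integrated over it. The
virtual class of $\cP_{d,n}$ defines a cycle ${\rm PT}_{d,n}$ of rank one.

Let $x$ be a cycle of rank one, and let $M$ be a cycle with the topological type of
a one-dimensional sheaf. Joyce's bracket \cite{Joyce} is the cycle defined by
\begin{equation}\label{bracket}
\int_{[M,x]}\alpha(K)=\Res_{z=0}\int_{M\times x}\alpha(K_x-e^zK_M)\;
e\Big(-R\Gamma\big(\bP^3,\,e^zK_M\bar K_x+e^{-z}K_x\bar K_M\big)\Big)\,.
\end{equation}
The Euler class is expanded in powers of $1/z$, and $\alpha$ in powers of $z$.

We use the theorem stated in section 1.1 of \cite{KM}, which applies to every Fano
threefold. For $\bP^3$ it says that there are cycles $M_{d,n}$ of sheaf type and
$L_{d,n}$ of rank one with the following properties. First,
$M_{d,n+d}=M_{d,n}\otimes\cO(1)$. Second, $L_{d,-n}$ is the derived dual of
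$L_{d,n}$. Third, with
\begin{equation}
{\rm PT}=\sum_{d,n}Q^d\,{\rm PT}_{d,n}\,,\qquad L=\sum_{d,n}Q^dL_{d,n}\,,\qquad
M_\nu=\sum_{n/d=\nu}Q^dM_{d,n}\,,
\end{equation}
we have
\begin{equation}\label{WC}
{\rm PT}=\Big(\prod_{\nu>0}e^{\ad M_\nu}\Big)L'\,,\qquad
L'=\sum_{r\ge0}\frac{(\ad M_0)^r}{(r+1)!}\,L\,,
\end{equation}
where larger slopes $\nu$ stand to the left. The $M_{d,n}$ are defined up to terms
that drop out of the bracket. We choose representatives for $0<n\le d$ and obtain
those of larger slope by tensoring.

Since ${\rm PT}_{d,n}=0$ for $n\ll0$, induction on $d$ in \eqref{WC} shows that
$L_{d,n}=0$ for $n\ll0$. By duality the same holds for $n\gg0$. So $L'$ has
finitely many terms at each order in $Q$.

\subsection{The integrand}

Given cycles $x_1,\dots,x_N$ of rank one and $M_1,\dots,M_k$ of sheaf type, with
$M_i$ of degree $d_i$, we set
\begin{equation}
K=\sum_Ae^{i\s_A}K_{x_A}-\sum_ie^{\phi_i}K_{M_i}\,,\qquad
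\mathcal D=\sum_A(K_{x_A}\bar K_{x_A}-1)+\sum_iK_{M_i}\bar K_{M_i}\,.
\end{equation}
Integrating over the product of all the cycles, we define
\begin{equation}\label{f}
f(\vec x;\vec M;\vec\phi)=\int e^{(\mu\ch_2-\vt\ch_3)(K-K_\emptyset)}\;U[\mathcal D]\;
S_4\big[K\bar K-K_\emptyset\bar K_\emptyset-\mathcal D\big]\,.
\end{equation}
As for $\Psi$, this does not depend on the representatives modulo $\Pi$. It is
symmetric in the pairs $(M_i,\phi_i)$. For $k=0$ and $x_A={\rm PT}_{d_A,n_A}$ it
equals \eqref{round}. We need three further properties.

(i) \emph{The function $f$ has the form of the integrand in \eqref{MB}.} The block
between $M_i$ and $x_A$ has $h(1)=-d_i$ in \eqref{trig}. The block between $M_i$ and
$M_j$ has $h(1)=0$. The classical factor is $e^{\vt\sum_i d_i\phi_i}$ times a
polynomial in the $\phi_i$.

(ii) \emph{Tensoring $M_i$ with $\cO(\ell)$ is the same as shifting $\phi_i$ by
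$-\ell$.} Both operations multiply $e^{\phi_i}K_{M_i}$ by $t^{-\ell}$.

(iii) \emph{Residues are brackets.} For generic values of the other variables,
\begin{equation}\label{res}
\Res_{\phi_k=i\s_A-\ell}f(\vec x;M_1,\dots,M_k)=
f\big(x_1,\dots,[M_k\otimes\cO(\ell),x_A],\dots,x_N;M_1,\dots,M_{k-1}\big)\,.
\end{equation}
By (ii) it is enough to take $\ell=0$. Put $\phi_k=i\s_A+z$. Two terms of $K$ then
combine into $e^{i\s_A}(K_{x_A}-e^zK_{M_k})$. The only factor of \eqref{f} that is
singular at $z=0$ is $S_4$ of the blocks between $x_A$ and $M_k$. By \eqref{unit}
it is the Euler class in \eqref{bracket} times $U$ of these blocks. Since $U$ is
multiplicative, the latter joins the diagonal blocks of $x_A$ and $M_k$ to form the
diagonal block of $K_{x_A}-e^zK_{M_k}$. All other factors are holomorphic at $z=0$
and depend on $x_A$ and $M_k$ only through this combination. Comparing with
\eqref{bracket} gives \eqref{res}.

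\subsection{Moving the contours}

Call a rational number a wall if its denominator is at most $d$. For $c>0$ not a
wall, and a cycle $x$ with finitely many terms, define
\begin{equation}\label{Ic}
I_c(x)=\sum_{k\ge0}\frac1{k!}\sum_{0<n_i\le d_i}Q^{\sum_id_i}
\int\prod_{i=1}^k\frac{d\phi_i}{2\pi i}\,
f(x,\dots,x;M_{d_1,n_1},\dots,M_{d_k,n_k};\vec\phi)\,.
\end{equation}
The contours run upward along
\begin{equation}
{\rm Re}\,\phi_i=\frac{n_i}{d_i}-c+\eta_i\,,\qquad 0<\eta_1<\dots<\eta_k\,,
\end{equation}
with the $\eta_i$ sufficiently small. Neither ${\rm Re}\,\phi_i$ nor
${\rm Re}(\phi_i-\phi_j)$ is then an integer, so the contours avoid all poles. By
(i) the integrals converge locally uniformly for $|{\rm Im}\,\vt|<4\pi N$. They
depend on the $\eta_i$ only through their order.

As $c$ increases, all contours move to the left together. They never meet the poles
in $\phi_i-\phi_j$, and $I_c$ is constant between walls. When $c$ passes a wall
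$\nu$, the contours with $\nu-n_i/d_i=\ell\in\mathbb Z$ cross the poles at
$i\s_A-\ell$. They do so one at a time, because the $\eta_i$ are distinct. Each
crossing leaves the shifted contour plus the residues \eqref{res}. After summing
over $(d_i,n_i)$ and $A$, the residues act as $\sum_A\ad_AM_\nu$, where $\ad_A$
brackets with the $A$th cycle.

Suppose that $r$ of the $k$ variables give residues. They can be chosen in
$\binom kr$ ways, and the remaining contours keep their order. Since
$\frac1{k!}\binom kr=\frac1{r!\,(k-r)!}$, the residues exponentiate. The operators
$\ad_A$ for different $A$ commute, so the exponential acts on each of the $N$ cycles
separately:
\begin{equation}\label{jump}
I_{\nu-0}(x)=I_{\nu+0}\big(e^{\ad M_\nu}x\big)\,.
\end{equation}
It follows that $I_c(x_c)$ is independent of $c$, where
\begin{equation}
x_c=\Big(\prod_{0<\nu<c}e^{\ad M_\nu}\Big)L'\,.
\end{equation}

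Now take ${\rm Re}\,\vt>0$ inside the strip, and let $c\to\infty$ in integer steps.
By \eqref{res}, every term of $I_c(x_c)$ comes from one of finitely many functions
$f(L',\dots,L';\vec M;\vec\phi)$. Some variables are removed by residues at
$i\s_A-\ell_i$ with $0\le\ell_i\le c$, and the other $k$ are integrated over the
contours. By (i) such a term is bounded by
\begin{equation}
C\Big(1+kc+\sum_i\ell_i\Big)^{r}
\exp\Big[-{\rm Re}\,\vt\,\Big(kc+\sum_i\ell_i\Big)\Big]\,,
\end{equation}
with $C$ and $r$ independent of $c$ and the $\ell_i$. The terms with $k\ge1$
therefore sum to zero in the limit. The terms with $k=0$ form an absolutely
convergent series, and this is so for every $\vt$ with ${\rm Re}\,\vt>0$. By
\eqref{WC}, regrouping this series by $\vec n$ gives the sum of the
$Z_{\vec d,\vec n}$. We conclude that
\begin{equation}
\sum_dQ^dZ_d(\mu,\vt)=I_{0+}(L')\,.
\end{equation}
At each order in $Q$ the right side is a finite sum of integrals \eqref{MB}.

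\section{The one-instanton terms}

Here we derive \eqref{ABJM} and \eqref{p1}. On $\bS^3_{12}$ let
\begin{equation}
s=a_1+a_2\,,\qquad p=a_1a_2\,,\qquad
e_{12}=\prod_{i=1,2}\prod_{k=3,4}(a_i-a_k)\,.
\end{equation}
Summing a regular function divided by $e_{12}$ over the six three-spheres is the
localization formula on the Grassmannian of lines. The round limit picks out the
quartic terms of the function. In these we may replace $a_3a_4$ by $s^2-p$ and use
\begin{equation}
\int s^4=2\,,\qquad\int s^2p=\int p^2=1\,.
\end{equation}

From \eqref{rec} we have
\begin{equation}\label{two}
S_2(z)=-4\sin\frac{\pi z}{\om_1}\,\sin\frac{\pi z}{\om_2}\;S_2(z+\om_1+\om_2)\,.
\end{equation}
Equation \eqref{logder}, scale invariance and the symmetry $\om_1\leftrightarrow\om_2$
give
\begin{equation}
S_2(y)=\frac{2\pi y}{\sqrt{\om_1\om_2}}\exp\Big(-\frac y{\bar\om}-\frac{\pi^2y^2}6+\dots\Big)\,,
\qquad S_2(\bar\om+y)=\exp\Big(-\frac y{\bar\om}+\dots\Big)\,,
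\end{equation}
where $\bar\om=1+s/2$ and the dots are at least cubic in $y$ and the $a_i$. We apply
\eqref{two} at $z=-\om_3$ and $z=-\om_4$. Under the integral,
$\sum_{i,k}(a_i-a_k)^2=2s^2$, and we find
\begin{equation}
w_{12}=\frac{(\om_1\om_2)^2}{16\pi^4e_{12}}\exp\Big(2s-s^2+\frac{\pi^2s^2}3+\dots\Big)\,.
\end{equation}
We also need
\begin{equation}
\om_1\om_2\,e^{-\mu/\om_1\om_2}=e^{-\mu}\Big(1+(1+\mu)(s+p)+\frac{\mu^2s^2}2+\dots\Big)\,.
\end{equation}

At $\zeta=0$ the remaining factor in \eqref{one} is $S_2(2)^{-2}=S_2(s)^2$. Its
exponential cancels that of $w_{12}$ through second order, which leaves
\begin{equation}
Z_1^{U(1)}(\mu,0)=\frac{e^{-\mu}}{4\pi^2}\int s^2\Big((1+\mu)p+\frac{\mu^2s^2}2\Big)
=\frac{\mu^2+\mu+1}{4\pi^2}\,e^{-\mu}\,.
\end{equation}

For $SU(2)$, \eqref{shift} gives $\mu_\pm=m\mp\pi\s\zeta$ and $\zeta_\pm=\zeta\mp2$.
The contribution of $\bS^3_{12}$ to the sum in \eqref{pd} is $g(\zeta)+g(-\zeta)$,
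where
\begin{equation}
g(\zeta)=w_{12}\,e^{-(m-\pi\s\zeta)/\om_1\om_2}\,\frac{S_2(\zeta-\om_3-\om_4)}{S_2(\zeta)}\,.
\end{equation}
The poles at $\zeta=0$ cancel before the round limit is taken, so the order of the
limits does not matter. Using \eqref{two} once more,
\begin{equation}
g(\zeta)=-\frac{\om_1\om_2\,e^{-m/\om_1\om_2}}{4\pi^2e_{12}}\;
\frac{(\zeta+2a_1+s)(\zeta+2a_2+s)(\zeta+2s)}{\zeta}\;
e^{\gamma_0+\gamma_1\zeta+O(\zeta^2)}\,,
\end{equation}
with
\begin{equation}
\gamma_0=\pi^2\Big(\frac{4p}3-2s^2\Big)+O(a^3)\,,\qquad
\gamma_1=\pi\s(1-s)-2\pi^2s+O(a^2)\,.
\end{equation}
The constant term of the last two factors is $e^{\gamma_0}(A_2+\gamma_1A_3)$, where
$A_2=4p+11s^2$ and $A_3=2s(4p+3s^2)$. The integrals we need are
\begin{equation}
\int A_2s^2=26\,,\qquad\int A_2p=15\,,\qquad\int A_3s=20\,.
\end{equation}
Collecting the quartic terms, we obtain
\begin{equation}
p_1=-\frac1{2\pi^2}\Big[13m^2+15(1+m)-32\pi^2+20\pi\s m-40\pi^2\Big]\,,
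\end{equation}
which is \eqref{p1}.

\end{document}
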